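\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}
\renewcommand{\theenumi}{\roman{enumi}}
\renewcommand{\labelenumi}{\textup{(\theenumi)}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Zp}{\mathbb{Z}_+}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\AF}{\mathrm{AF}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\Ad}{\operatorname{Ad}}
\newcommand{\ini}{\mathbf{i}}
\newcommand{\ter}{\mathbf{t}}

\title{Gauge fixed point algebras and eventual conjugacy of local homeomorphisms}
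\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
For every surjective local homeomorphism of a compact space, the gauge
action is determined by its fixed point algebra, up to conjugacy and a
flip on an invertible part. This extends Matsumoto's characterization
of eventual conjugacy from irreducible Markov shifts to all such maps.
For Markov shifts, irreducible or not, the diagonal can be omitted from
the characterization if one uses Leavitt path algebras. For minimal
local homeomorphisms of the Cantor set we show that it cannot.
\end{abstract}

\section{Introduction and Preliminaries}

By a \emph{system} $(X,\sigma)$ we mean a nonempty compact Hausdorff
space $X$ with a surjective local homeomorphism $\sigma:X\to X$.
Homeomorphisms are examples. So is the one-sided topological Markov
shift $(X_A,\sigma_A)$ on the infinite edge paths of an \emph{essential}
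matrix $A$, that is, a square matrix over $\Zp=\{0,1,\dots\}$ without
zero rows or columns. The groupoid $G_\sigma$ of a system \cite{De} is
the union of the compact open sets
\[
G_\sigma^{m,n}=\{(x,m-n,y)\mid\sigma^m x=\sigma^n y\},\qquad m,n\in\Zp .
\]
The arrow $(x,j,y)$ has range $r=x$, source $s=y$ and degree
$c_\sigma=j$. Two points lie in one \emph{orbit} if an arrow joins them,
and are \emph{tail equivalent} if an arrow of degree $0$ does. The system
is \emph{minimal} if all orbits are dense, and \emph{topologically free}
if the points that are not eventually periodic are dense.

Put $\cO_\sigma=C^*_r(G_\sigma)$ and $\cD_\sigma=C(X)$. Elements of
$\cO_\sigma$ are regarded as continuous functions on $G_\sigma$,
multiplied by convolution \cite[II.4.2]{Re}. The gauge action $\rho_t$,
$t\in\T=\R/\Z$, is multiplication by $e^{2\pi i t c_\sigma}$, and
$\cF_\sigma$ is its fixed point algebra. Suppose that $X$ is totally
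disconnected, and fix a field $\Bbbk$. The locally constant, compactly
supported functions $G_\sigma\to\Bbbk$ form the Steinberg algebra
$L_\sigma$ \cite{St}. It is graded by $c_\sigma$, and $L^0_\sigma$
denotes its part of degree $0$. The continuous full group
$\Gamma_\sigma$ consists of the homeomorphisms $g$ such that
$\sigma^{k(x)}(gx)=\sigma^{l(x)}(x)$ for some continuous $k,l:X\to\Zp$.
Those for which $k=l$ is possible form the subgroup
$\Gamma_\sigma^{\AF}$. For $\sigma_A$ we use the subscript $A$. Thus
$\cO_A$ is the Cuntz--Krieger algebra \cite{CK} and $L_A$ is the Leavitt
path algebra.

Let $(Y,\tau)$ be a second system. A homeomorphism $h:X\to Y$ is a
\emph{continuous orbit equivalence} if
\begin{equation}\label{eq:coe}
\tau^{k(x)}(h(\sigma x))=\tau^{l(x)}(h(x)),\qquad x\in X,
\end{equation}
for some continuous $k,l:X\to\Zp$, and likewise for $h^{-1}$. It is an
\emph{eventual conjugacy} if for both $h$ and $h^{-1}$ one can take $k$
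constant and $l=k+1$. Our starting point is the following result.

\begin{theorem}[{Matsumoto \cite[Theorem 1.5]{Ma}}]\label{thm:Ma}
For irreducible $\{0,1\}$-matrices $A,B$ that are not permutation
matrices, eventual conjugacy of $\sigma_A$ and $\sigma_B$ is equivalent
to the existence of any one of the following: a gauge equivariant
isomorphism $(\cO_A,\cD_A)\cong(\cO_B,\cD_B)$; an isomorphism
$(\cO_A,\cF_A,\cD_A)\cong(\cO_B,\cF_B,\cD_B)$; an isomorphism
$(\Gamma_A,\Gamma_A^{\AF})\cong(\Gamma_B,\Gamma_B^{\AF})$; a
homeomorphism inducing such an isomorphism; a continuous orbit
equivalence conjugating $\Gamma_A^{\AF}$ onto $\Gamma_B^{\AF}$.
\end{theorem}

The characterization by equivariant isomorphisms was extended to graphs
by Carlsen and Rout \cite{CR}, and to local homeomorphisms by Carlsen,
Ruiz, Sims and Tomforde \cite[Theorem 8.10]{CRST}. In the other
conditions the gauge action is not given and has to be recovered. The
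closest work in this direction is Komura's \cite[Theorem 4.3.12]{Ko},
which characterizes flip eventual conjugacy of Deaconu--Renault systems
through groupoids and $C^*$-algebras.

An isomorphism preserving $\cF$ and $\cD$ yields a function $l-k$ that
is constant on tail classes. If tail equivalence is topologically
transitive, this function is constant, and the given isomorphism is
already equivariant up to a sign. Otherwise it need not be, even for
irreducible matrices (Section \ref{sec:last}). We will show that it can
always be corrected.

In another direction, the diagonal has recently been removed on the
algebraic side.

\begin{theorem}[Bilich and Dor-On \cite{BD}]\label{thm:BD}
For essential matrices $A,B$, the algebras $L_A$ and $L_B$ are graded
Morita equivalent precisely when the two-sided Markov shifts of $A$ and
$B$ are conjugate.
\end{theorem}

To state our results we have to allow a reversal of time.

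\begin{definition}
Let $Z\subset X$ be a clopen set, possibly empty, such that
$\sigma^{-1}(Z)=Z$ and $\sigma|_Z$ is injective. The map $\sigma_Z$ that
equals $\sigma^{-1}$ on $Z$ and $\sigma$ elsewhere is called a
\emph{flip} of $\sigma$.
\end{definition}

Changing the sign of the degree over $Z$ identifies $G_{\sigma_Z}$ with
$G_\sigma$. So a flip changes the gauge action, but not $\cO$, $\cF$ or
$\cD$.

\begin{theorem}\label{thm:main}
For arbitrary systems $(X,\sigma)$ and $(Y,\tau)$, conditions
\textup{(i)--(iv)} are equivalent.
\begin{enumerate}
\item Some flip of $\sigma$ is eventually conjugate to $\tau$.
\item Some isomorphism $G_\sigma\to G_\tau$ of topological groupoids
carries $\ker c_\sigma$ onto $\ker c_\tau$.
\item For some flip $\sigma_Z$, a gauge equivariant isomorphism
$\cO_{\sigma_Z}\to\cO_\tau$ carries $\cD_\sigma$ onto $\cD_\tau$.
\item Some isomorphism $\cO_\sigma\to\cO_\tau$ carries $\cD_\sigma$ onto
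$\cD_\tau$ and $\cF_\sigma$ onto $\cF_\tau$.
\end{enumerate}
If both systems are topologically free, one may add:
\begin{enumerate}\setcounter{enumi}{4}
\item Some continuous orbit equivalence $X\to Y$ maps tail classes onto
tail classes.
\end{enumerate}
Suppose moreover that $X,Y$ are Cantor sets, that all orbits have at
least three points, and that every nonempty clopen set contains two
points of one orbit. Then one may also add:
\begin{enumerate}\setcounter{enumi}{5}
\item Some group isomorphism $\Gamma_\sigma\to\Gamma_\tau$ carries
$\Gamma_\sigma^{\AF}$ onto $\Gamma_\tau^{\AF}$.
\item Some homeomorphism $X\to Y$ conjugates $\Gamma_\sigma$ onto
$\Gamma_\tau$ and $\Gamma_\sigma^{\AF}$ onto $\Gamma_\tau^{\AF}$.
\end{enumerate}
\end{theorem}

The shifts of Theorem \ref{thm:Ma} satisfy all these hypotheses and have
no nontrivial flips. For homeomorphisms we have $\cF=\cD$, and we recover
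the flip conjugacy theorem of Boyle and Tomiyama \cite{BT} (see
\cite{CRST} for the non-free case). The main step does not involve the
diagonal at all.

\begin{theorem}\label{thm:regrade}
Let $\Phi:\cO_\sigma\to\cO_\tau$ be an isomorphism with
$\Phi(\cF_\sigma)=\cF_\tau$. Then there are a flip $\sigma_Z$ and a gauge
equivariant isomorphism $\Phi':\cO_{\sigma_Z}\to\cO_\tau$ with
$\Phi'(\cD_\sigma)=\Phi(\cD_\sigma)$. Likewise, if $X,Y$ are totally
disconnected and a $\Bbbk$-algebra isomorphism $\Phi:L_\sigma\to L_\tau$
carries $L^0_\sigma$ onto $L^0_\tau$, then $L_{\sigma_Z}$ and $L_\tau$
are graded isomorphic for some flip $\sigma_Z$.
\end{theorem}

Together with the method of \cite{BD}, this gives a form of Theorem
\ref{thm:Ma} with no irreducibility, no grading and no diagonal.

\begin{theorem}\label{thm:markov}
For essential matrices $A,B$ and any field $\Bbbk$, these statements are
equivalent.
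\begin{enumerate}
\item $\sigma_A$ and $\sigma_B$ are eventually conjugate.
\item Some isomorphism $\cO_A\to\cO_B$ carries $\cD_A$ onto $\cD_B$ and
$\cF_A$ onto $\cF_B$.
\item Some $\Bbbk$-algebra isomorphism $L_A\to L_B$ carries $L_A^0$ onto
$L_B^0$.
\end{enumerate}
\end{theorem}

One would like a common generalization of Theorems \ref{thm:main} and
\ref{thm:markov}, saying that the pair $(L_\sigma,L^0_\sigma)$ determines
every totally disconnected system up to a flip and eventual conjugacy.
This is false, even for simple algebras.

\begin{theorem}\label{thm:example}
Let $\Bbbk=\C$. There are minimal, topologically free systems
$\sigma_1,\sigma_2$ on the Cantor set such that $L_{\sigma_1}$ and
$L_{\sigma_2}$ are isomorphic as graded $*$-algebras, while $\sigma_1$
and $\sigma_2$ are not continuously orbit equivalent.
\end{theorem}

We close this section with a lemma that lets us treat the two kinds of
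algebras together. Let $\cA$ be $\cO_\sigma$ (the \emph{analytic case})
or $L_\sigma$ (the \emph{algebraic case}). Let $\cA_n$ consist of the
elements supported in degree $n$, put $\cF=\cA_0$, and let $\cC$ be the
commutant of $\cF$ in $\cA$. The involution is
$a^*(\gamma)=a(\gamma^{-1})$, with complex conjugation when the scalars
are $\C$.

\begin{lemma}\label{lem:basic}
\begin{enumerate}
\item For $p\ge1$ there is $v_p\in\cA_p$ with $v_p^*v_p=1$ such that
$\sigma^p$ is injective on every clopen set $E$ with $v_pv_p^*1_E=1_E$.
\item For $n\in\Z$ there are finitely many $a_i\in\cA_n$ with
$\sum a_ia_i^*=1$. For $n>0$ they can be chosen with support in
$G_\sigma^{n,0}$.
\item If $a,b\in\cF$ and $ab=1$, then $ba=1$.
\item $\cC$ is commutative. In the algebraic case it has no nonzero
nilpotents, and its idempotents lie in $\cF$. Every central idempotent of
$\cF$ is the characteristic function of a clopen union of tail classes.
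\end{enumerate}
\end{lemma}

\begin{proof}
(i) Let $v_p$ be supported on $G_\sigma^{p,0}$. Its value at
$(x,p,\sigma^px)$ is $|\sigma^{-p}(\sigma^px)|^{-1/2}$ in the analytic
case. In the algebraic case it is $1_U(x)$, where $U$ is a clopen set
that $\sigma^p$ maps bijectively onto $X$. Then $v_p^*v_p=1$, and
$v_pv_p^*(x,0,x)$ equals $|\sigma^{-p}(\sigma^px)|^{-1}$ or $1_U(x)$.

(ii) For $n<0$ use $v_{-n}^*$. For $n>0$ put $a_i(x,n,\sigma^nx)=f_i(x)$,
where $\{f_i^2\}$ is a partition of unity subordinate to open sets on
which $\sigma^n$ is injective. In the algebraic case take the $f_i$
idempotent.

(iii) The algebra of functions on $G_\sigma^{n,n}$ has a separating
family of finite dimensional representations, so it has this property.
The property passes to increasing unions and to $C^*$-inductive limits.

(iv) An element commuting with the functions on $X$ vanishes off the
isotropy. Such elements are multiplied by convolution in the isotropy
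groups, which are subgroups of $\Z$. In the algebraic case $\cC$ thus
embeds in a product of copies of $\Bbbk$ and $\Bbbk[t^{\pm1}]$. Finally,
the only isotropy arrows of degree $0$ are the units.
\end{proof}

\section{Proofs of Theorems \ref{thm:regrade} and \ref{thm:main}}

Let $\Phi$ be as in Theorem \ref{thm:regrade}, in either case, and write
$G=G_\sigma$ and $c=c_\sigma$. Pulling back the grading and the
involution by $\Phi$ gives subspaces $\cA'_m\subset\cA$ and an involution
$\dagger$. We have $\cA_0'=\cF$, and $\dagger=*$ in the analytic case.
Lemma \ref{lem:basic} applies to both structures.

\begin{lemma}\label{lem:cocycle}
After composing $\Phi$ with an automorphism of $\cA$ that fixes $\cF$
pointwise, the following holds. There are bijections $\theta_x:\Z\to\Z$,
$x\in X$, with $\theta_x(0)=0$, such that $\theta_x(n)$ and
$\theta_x^{-1}(m)$ are locally constant and tail invariant in $x$. The
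function
\[
c'(\gamma)=\theta_{r(\gamma)}(c(\gamma))
\]
is a cocycle on $G$, and $\cA'_m$ consists of the elements supported in
$c'^{-1}(m)$.
\end{lemma}

\begin{proof}
Put $\cU=\{e^{ib}\mid b=b^*\in\cC\}$ in the analytic case and
$\cU=\{1\}$ in the algebraic case. We first note that
\begin{equation}\label{eq:unique}
0\ne a\in\cA_n,\quad u\in\cU,\quad ua\in\cA_{n'}
\quad\Longrightarrow\quad n=n',
\end{equation}
and similarly for the $\cA'_m$. Only the analytic case needs proof. There
$(\rho_t(u)-e^{2\pi i(n'-n)t}u)a=0$. Take a character $\chi$ of $\cC$
vanishing on the annihilator of $a$. The loop $t\mapsto\chi(\rho_t(u))$
has winding number $n'-n$. It also has a continuous logarithm on $\T$,
so $n=n'$.

\emph{Step 1.} Fix $m$. We find $u_m\in\cU$ and finitely many orthogonal
central idempotents $e_{m,n}$ of $\cF$, with $\sum_ne_{m,n}=1$, such that
\begin{equation}\label{eq:match}
e_{m,n}u_m\cA'_m=e_{m,n}\cA_n .
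\end{equation}
Let $\delta(a)$ be the function $t\mapsto\rho_t(a)$ in the analytic case.
In the algebraic case let it be $\sum a_nt^n\in\cA[t^{\pm1}]$, where
$a_n\in\cA_n$ are the components of $a$. Then $\delta$ is a homomorphism
fixing $\cF$. Choose $y_i\in\cA'_m$ with $\sum y_iy_i^\dagger=1$, and put
\[
\zeta=\sum\delta(y_i)y_i^\dagger,\qquad
\zeta'=\sum y_i\delta(y_i^\dagger).
\]
Since $\cA'_{-m}\cA'_m\subset\cF$, we have
\[
\zeta y=\delta(y)\quad(y\in\cA'_m),\qquad
z\zeta'=\delta(z)\quad(z\in\cA'_{-m}),\qquad \zeta\zeta'=1 .
\]
For $a\in\cF$ we get $a\zeta y_i=\delta(ay_i)=\zeta ay_i$, so
$a\zeta=\zeta a$. Similarly $a\zeta'=\zeta'a$. Thus $\zeta,\zeta'$ are
mutually inverse and have coefficients, or values, in $\cC$.

In the algebraic case write $\zeta=\sum e_{m,n}t^n$. Modulo any prime
ideal of $\cC$, the unit $\zeta$ becomes a monomial. As $\cC$ is reduced,
the $e_{m,n}$ are orthogonal. Their sum is $1$, so they are idempotents.
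They are central in $\cF$ by Lemma \ref{lem:basic}(iv). Put $u_m=1$.

In the analytic case $\zeta(t)$ is unitary, and
$\zeta(t+t')=\rho_t(\zeta(t'))\zeta(t)$. Write $\zeta(t)=e^{2\pi ib(t)}$
with a continuous self-adjoint $b:\R\to\cC$ and $b(0)=0$. By uniqueness
of the logarithm,
\[
b(t+t')=\rho_t(b(t'))+b(t).
\]
Put $\nu=b(1)$. Computing $b(t+1)$ in both orders gives
$b(t+1)=b(t)+\nu$ and $\rho_t(\nu)=\nu$. So $\nu$ is a central element of
$\cF$ with integer spectrum, say $\nu=\sum ne_{m,n}$. Put
$\bar b=\int_0^1b$. Integrating over $t'\in[0,1]$ gives
$\bar b+t\nu=\rho_t(\bar b)+b(t)$. Hence $u_m=e^{2\pi i\bar b}$ satisfies
$\rho_t(u_my)=e^{2\pi it\nu}u_my$ for $y\in\cA'_m$.

In both cases $e=e_{m,n}$ satisfies $eu_m\cA'_m\subset\cA_n$ and
$\cA'_{-m}u_m^{-1}e\subset\cA_{-n}$. For $a\in\cA_n$ we then have
$ea=\sum eu_my_i(y_i^\dagger u_m^{-1}ea)\in eu_m\cA'_m$. This proves
\eqref{eq:match}.

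\emph{Step 2.} Exchanging the two structures gives $u'_n$ and $e'_{n,m}$
with $e'_{n,m}u'_n\cA_n=e'_{n,m}\cA'_m$. By \eqref{eq:unique},
$e_{m,n}e'_{n,m'}=0$ for $m'\ne m$, so $e_{m,n}\le e'_{n,m}$. By symmetry
the two are equal. Therefore the rule
\[
\theta_x(n)=m\iff e_{m,n}(x)=1
\]
defines bijections with the stated dependence on $x$, and $\theta_x(0)=0$
by \eqref{eq:unique}. By \eqref{eq:match}, $\cA''_m:=u_m\cA'_m$ consists
of the elements supported in $c'^{-1}(m)$.

For $b\in\cC$ the element $\tilde b=\sum y_iby_i^\dagger$ lies in $\cC$,
and $yb=\tilde by$ for $y\in\cA'_m$. Hence
$\cA'_m\cU\subset\cU\cA'_m$, and so
$\cA''_m\cA''_{m'}\subset\cU\cA''_{m+m'}$. Let $\gamma,\eta$ be
composable, with $c'(\gamma)=m$ and $c'(\eta)=m'$. Multiplying functions
supported on small bisections around $\gamma$ and $\eta$, we get
$a\in\cA_{c(\gamma\eta)}\cap\cU\cA''_{m+m'}$ with $a(\gamma\eta)\neq0$.
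Put $n=\theta_{r(\gamma)}^{-1}(m+m')$. Then
$0\ne e_{m+m',n}a\in\cU\cA_n$, so $n=c(\gamma\eta)$ by
\eqref{eq:unique}. Thus $c'$ is a cocycle. This finishes the algebraic
case.

\emph{Step 3.} In the analytic case, $c'$ defines a circle action with
spectral subspaces $\cA''_m$. By Lemma \ref{lem:basic}(ii), $\cA$ is
generated by $\cF$ and $\cA'_1$, and also by $\cF$ and $\cA''_1$. A
$C^*$-algebra with a circle action that is generated by its spectral
subspaces of degrees $0$ and $1$ is, equivariantly, the crossed product
of the former by the latter Hilbert bimodule \cite[Theorem 3.1]{AEE}. The
map $y\mapsto u_1y$ is an isomorphism $\cA'_1\to\cA''_1$ of Hilbert
$\cF$-bimodules. Hence there is an automorphism $\Psi$ that fixes $\cF$
pointwise and satisfies $\Psi(\cA''_m)=\cA'_m$. Replace $\Phi$ by
$\Phi\Psi$.
\end{proof}

Note that $\ker c'=\ker c$. For $x\in X$ and $n\in\Z$ put
$\Lambda_n(x)=\{y\mid(x,n,y)\in G\}$. Since $\sigma$ is surjective, this
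is a nonempty tail class, and $\sigma$ maps $\Lambda_n(x)$ onto
$\Lambda_{n+1}(x)$. The cocycle identity reads
\begin{equation}\label{eq:theta}
\theta_y(j)=\theta_x(n+j)-\theta_x(n),\qquad y\in\Lambda_n(x).
\end{equation}
The key point is that $\theta_x$ can reverse the order of two integers
only if $\sigma$ is invertible between them.

\begin{lemma}\label{lem:inversion}
If $n<n'$ and $\theta_x(n)>\theta_x(n')$, then
$\sigma:\Lambda_j(x)\to\Lambda_{j+1}(x)$ is bijective for $n\le j<n'$.
\end{lemma}

\begin{proof}
Put $p=n'-n$, $q=\theta_x(n)-\theta_x(n')$ and
$E=\{y\mid\theta_y(p)=-q\}$. Then $e=1_E$ is central in $\cF$, and
$\Lambda_n(x)\subset E$ by \eqref{eq:theta}. It suffices to show that
$\sigma^p$ is injective on $E$.

Take $v_p$ as in Lemma \ref{lem:basic}(i), and $v'\in\cA'_q$ with
$v'^\dagger v'=1$. Put $b=v_pv'$ and $b'=v'^\dagger v_p^*$, so that
$b'b=1$. The function $b$ is supported on products $\gamma\eta$ with
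$c(\gamma)=p$ and $c'(\eta)=q$, and $b'$ on the inverses of such
products. If $r(\gamma)\in E$, then $c'(\gamma)=-q$, so
$c'(\gamma\eta)=0$. If $s(\eta)\in E$, then $c(\eta^{-1})=p$, so
$c(\gamma\eta)=0$. Hence $eb,be,eb',b'e$ lie in $\cF$. It follows that
$eb=ebe=be$, and likewise $eb'=b'e$.

Now $(eb'+1-e)(eb+1-e)=1$ in $\cF$. By Lemma \ref{lem:basic}(iii),
$bb'e=e$. Since $v_pv_p^*b=b$, we get $v_pv_p^*e=e$, and Lemma
\ref{lem:basic}(i) applies.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:regrade}]
The index $I$ below is modelled on the argument for homeomorphisms in
\cite{BT}. Lemma \ref{lem:inversion} is what allows us to use it for a
noninvertible map.

Let $M$ be an integer bounding $|\theta_x(1)|$ and $|\theta_x^{-1}(1)|$
on $X$. By \eqref{eq:theta}, both $\theta_x$ and $\theta_x^{-1}$ are
$M$-Lipschitz. So $|\theta_x(n)|>M$ for $|n|>M^2$, and $\theta_x$ has
constant sign on each of the half-lines $n>M^2$ and $n<-M^2$. The two
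signs are opposite, because $\theta_x$ is onto. The set
\[
Z=\{x\mid\theta_x(M^2+1)<0\}
\]
is clopen, and it is a union of orbits by \eqref{eq:theta}. For $x\in Z$
and large $n$ we have $\theta_x(-n)>\theta_x(n)$. Lemma
\ref{lem:inversion} shows that $\sigma$ is injective on $Z$. Replace
$\sigma$ by $\sigma_Z$. This replaces $\theta_x(n)$ by $\theta_x(-n)$ on
$Z$, where the conclusion of Lemma \ref{lem:inversion} is automatic. Now
$\theta_x(n)$ has the sign of $n$ for all $x$ and all $|n|>M^2$.

For $a,b\in\Z$ put
\[
I_x(a,b)=\#\{n<a\mid\theta_x(n)\ge b\}-\#\{n\ge a\mid\theta_x(n)<b\},
\qquad I(x)=I_x(0,0).
\]
The function $I$ is locally constant and tail invariant. Raising $a$ by
$1$ raises $I_x(a,b)$ by $1$, and raising $b$ by $1$ lowers it by $1$. So
$I_x(a,b)=I(x)+a-b$. For $y\in\Lambda_n(x)$, \eqref{eq:theta} gives
$I(y)=I_x(n,\theta_x(n))=I(x)+n-\theta_x(n)$. That is,
\begin{equation}\label{eq:cobound}
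c'(\gamma)=c(\gamma)+I(r(\gamma))-I(s(\gamma)).
\end{equation}

Suppose that $\sigma:\Lambda_{a-1}(x)\to\Lambda_a(x)$ is not bijective.
By Lemma \ref{lem:inversion}, $\theta_x$ maps $\{n<a\}$ onto a half-line
$\{m<b\}$. Then $I_x(a,b)=0$, so $b=I(x)+a$. As $\theta_x(0)=0$, we have
$0<a$ if and only if $0<b$, that is, if and only if $-I(x)<a$. So $0$ and
$-I(x)$ lie on the same side of this step. Consequently all steps between
$\Lambda_0(x)$ and $\Lambda_{-I(x)}(x)$ are bijective.

We may therefore define $\psi(x)=\sigma^{-I(x)}(x)$, since the preimage
is unique when $I(x)>0$. The map $\psi$ sends $\Lambda_0(x)$ bijectively
onto $\Lambda_{-I(x)}(x)$. Put $\beta(x)=(x,-I(x),\psi(x))$. The set
$\beta(X)$ is compact and open, being a finite union of clopen subsets of
sets $G^{j,0}$ and $G^{0,j}$.

The map $\psi$ is onto. Indeed, by \eqref{eq:cobound} it maps
$\Lambda_n(x)$ onto $\Lambda_{\theta_x(n)-I(x)}(x)$, and this set
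contains $x$ for a suitable $n$. If $\psi(x)=\psi(y)$, then
$c'(\beta(x)\beta(y)^{-1})=0$ by \eqref{eq:cobound}. So $x$ and $y$ are
tail equivalent, whence $x=y$. Thus $\psi$ is bijective, and
$w=1_{\beta(X)}$ is a unitary normalizing the diagonal. We have
\[
(waw^*)(\gamma)=a\bigl(\beta(r(\gamma))^{-1}\,\gamma\,\beta(s(\gamma))\bigr).
\]
By \eqref{eq:cobound} the arrow on the right has degree $c'(\gamma)$.
Hence $w\cA_mw^*=\cA'_m$ for all $m$, and $\Phi'=\Phi\circ\Ad w$ is as
required.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
(i) $\Longrightarrow$ (ii): We may assume that the flip is trivial. If
$\tau^kh\sigma=\tau^{k+1}h$, then $\tau^kh\sigma^m=\tau^{k+m}h$. So
$(x,j,y)\mapsto(hx,j,hy)$ maps $G_\sigma^{m,n}$ continuously into
$G_\tau^{m+k,n+k}$. The same holds for $h^{-1}$.

(ii) $\Longrightarrow$ (iv): Take the induced isomorphism of
$C^*$-algebras.

(iv) $\Longrightarrow$ (iii): This is Theorem \ref{thm:regrade}.

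(iii) $\Longrightarrow$ (i): This is known \cite{CRST}, and we include a
short proof. Assume that the flip is trivial. Write the isomorphism
$\Phi$ on $\cD_\sigma$ as $f\mapsto f\circ h^{-1}$. Take $a_i$ as in
Lemma \ref{lem:basic}(ii) with $n=1$. Then $a_if=(f\circ\sigma)a_i$ for
$f\in C(X)$. So the open set $O$ on which some $\Phi(a_i)$ is nonzero
consists of arrows $(hx,1,h\sigma x)$. Also $r(O)=Y$, because
$\sum\Phi(a_i)\Phi(a_i)^*=1$. By compactness,
$r(O\cap G_\tau^{k+1,k})=Y$ for some $k$. This says that
$\tau^{k+1}h=\tau^kh\sigma$. The same argument applies to $\Phi^{-1}$.

(ii) $\Longrightarrow$ (v): Restrict the isomorphism to the units. The
image of $G_\sigma^{1,0}$ is covered by finitely many clopen sets
$G_\tau^{l,k}$, which gives \eqref{eq:coe}. The inverse is treated in the
same way.

(v) $\Longrightarrow$ (ii): The assignment
$(x,1,\sigma x)\mapsto(hx,l(x)-k(x),h\sigma x)$ extends multiplicatively
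to a continuous homomorphism $\varphi:G_\sigma\to G_\tau$. Similarly
$h^{-1}$ gives a homomorphism in the other direction. An arrow whose
range is not eventually periodic is determined by its endpoints, and such
arrows are dense. So the two homomorphisms are mutually inverse. We have
not used the condition on tail classes so far. That condition shows that
the clopen sets $\ker c_\sigma$ and $\varphi^{-1}(\ker c_\tau)$ agree on
this dense set. Hence they are equal.

(ii) $\Longrightarrow$ (vii) $\Longrightarrow$ (vi): The groups
$\Gamma_\sigma$ and $\Gamma_\sigma^{\AF}$ are the topological full groups
of $G_\sigma$ and $\ker c_\sigma$, so these implications are immediate.

(vi) $\Longrightarrow$ (vii): We use the spatial realization theorem
established by Nyland and Ortega in the proof of \cite[Theorem B]{NO}. It
concerns effective ample Hausdorff groupoids over Cantor sets that
satisfy our two hypotheses on orbits. It states that every isomorphism
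between their topological full groups is conjugation by a homeomorphism.

(vii) $\Longrightarrow$ (ii): An arrow with distinct endpoints is the
germ of an involution in $\Gamma_\sigma$. If its degree is $0$, the
involution can be taken in $\Gamma_\sigma^{\AF}$. Every other arrow is a
product of two arrows with distinct endpoints. By topological freeness,
$G_\sigma$ and $\ker c_\sigma$ are therefore the groupoids of germs of
$\Gamma_\sigma$ and $\Gamma_\sigma^{\AF}$.
\end{proof}

\section{Proof of Theorem \ref{thm:markov}}

We write $\ini(e)$ and $\ter(e)$ for the initial and terminal vertices of
an edge or path. Suppose that $Z\subset X_A$ defines a flip. Every vertex
visited by a path in $Z$ then receives exactly one edge. So for each $n$,
the paths in $Z$ have at most as many initial segments of length $n$ as
there are vertices. Hence $Z$ is finite. A permutation of a finite set is
conjugate to its inverse, so every flip of $\sigma_A$ is conjugate to
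$\sigma_A$. Theorem \ref{thm:main} now gives
(i) $\Longleftrightarrow$ (ii) $\Longrightarrow$ (iii).

(iii) $\Longrightarrow$ (i): By Theorem \ref{thm:regrade} we may identify
$L_A$ and $L_B$ as graded algebras. The chain $T_j$ below is due to
Bilich and Dor-On \cite{BD}, who deduce strong shift equivalence from it.
We also keep track of the unit, and this gives the one-sided conclusion.

Consider pairs $(A',u)$, where $A'$ is a square matrix and $u$ a row
vector, both over $\Zp$. Attach $u(v)$ markers to each vertex $v$. Let
$X(A',u)$ be the space of sequences $x_0x_1x_2\cdots$, where
$x_1x_2\cdots$ is an edge path and $x_0$ is a marker at $\ini(x_1)$. Call
two pairs \emph{equivalent} if there are a homeomorphism $h$ between
their spaces and $k\in\Zp$ such that, for all $m,n\ge0$ and all $x,y$,
\[
x_{m+i}=y_{n+i}\ \ (i\ge1)\quad\Longrightarrow\quad
(hx)_{m+k+i}=(hy)_{n+k+i}\ \ (i\ge1),
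\]
and likewise for $h^{-1}$. This relation is transitive. For matrices
$U,V$ over $\Zp$ of compatible sizes,
\begin{equation}\label{eq:step}
(UV,u)\ \text{ is equivalent to }\ (VU,uU).
\end{equation}
To see this, view each edge of $UV$ as a $U$-edge followed by a $V$-edge.
Then regroup $x_0(a_1b_1)(a_2b_2)\cdots$ as
$(x_0a_1)(b_1a_2)(b_2a_3)\cdots$. Put $\mathbf1=(1,\dots,1)$. An
equivalence between $(A,\mathbf1)$ and $(B,\mathbf1)$ is an eventual
conjugacy, as one sees by taking $y=\sigma x$, $m=1$ and $n=0$. So it
suffices to connect these two pairs by steps \eqref{eq:step}.

Let $P_v,S_e,S_e^*$ be the standard generators of $L_A$, and let
$S'_f,S_f'^{\dagger}$ be the edge generators of $L_B$ and their adjoints.
Put
\[
R_j=\operatorname{span}\{S_\mu S_\nu^*\mid|\mu|=|\nu|=j\},\qquad
Q^{m,n}=\operatorname{span}\{S'_\mu S_\nu'^{\dagger}\mid|\mu|=m,\ |\nu|=n\}.
\]
Choose $n$ with $P_v\in Q^{n,n}$, $S_e\in Q^{n+1,n}$ and
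$S_e^*\in Q^{n,n+1}$ for all $v,e$. Then choose $N$ with
$Q^{n,n}\subset R_N$. The finite dimensional algebras
$T_j=Q^{n,n}\cap R_j$ increase from $T_0=R_0$ to $T_N=Q^{n,n}$, and
$S_e^*T_{j+1}S_f\subset T_j$.

Put $M_j=\sum_eS_eT_j$. As a right $T_j$-module it is isomorphic to
$\bigoplus_eP_{\ter(e)}T_j$, so it is finitely generated and projective.
It is a left $T_{j+1}$-module, because $aS_f=\sum_eS_e(S_e^*aS_f)$.
Multiplication gives $M_j\otimes_{T_j}T_{j+1}\cong M_{j+1}$ as
$T_{j+1}$-bimodules.

By the Krull--Schmidt theorem, finitely generated projective right
$T_j$-modules are classified by row vectors over $\Zp$. Let $u_j$ be the
vector of $T_j$ itself. Let $A_j,U_j,V_j$ be the matrices of the functors
\[
-\otimes_{T_j}M_j,\qquad-\otimes_{T_j}T_{j+1},\qquad
-\otimes_{T_{j+1}}M_j .
\]
Then $A_j=U_jV_j$, $A_{j+1}=V_jU_j$ and $u_{j+1}=u_jU_j$. So
$(A_0,u_0)$ is equivalent to $(A_N,u_N)$.

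We have $P_vM_0\cong\bigoplus_{\ini(e)=v}P_{\ter(e)}R_0$, so
$(A_0,u_0)=(A,\mathbf1)$. At the other end $M_N=Q^{n+1,n}$, since
$a=\sum_eS_e(S_e^*a)$. The indecomposable projective $T_N$-modules are
the $S'_\mu S_\mu'^{\dagger}T_N$ with $|\mu|=n$, and they are classified
by $\ter(\mu)$. The module $S'_\mu S_\mu'^{\dagger}M_N$ has one summand
of type $\ter(f)$ for each edge $f$ leaving $\ter(\mu)$. Hence
$(A_N,u_N)=(B,\mathbf1B^n)$. This pair is reached from $(B,\mathbf1)$ by
$n$ steps \eqref{eq:step} with $U=B$ and $V$ the identity matrix. \qed

\section{Proof of Theorem \ref{thm:example}}

We use a cocycle twist of the representations of a finite group, as in
\cite{EG}. Kodiyalam and Sunder \cite{KS} found that different
permutation actions can give the same subfactor, and Izumi \cite{Iz}
determined when this happens. Our construction transfers that phenomenon
to dynamics.

Let $\Delta$ be the dihedral group of order $8$. It is generated by
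commuting involutions $\alpha,\beta$ and an involution $\kappa$ with
$\kappa\alpha\kappa=\beta$. Put
\[
H=\langle\alpha\rangle,\quad H_1=\langle\alpha\beta,\kappa\rangle,\quad
H_2=\langle\alpha\kappa\rangle,\qquad
\Omega_j=\Delta/H\sqcup\Delta/H_j\quad(j=1,2).
\]
The group $H_1$ is a Klein four-group, and $H_2$ is cyclic of order $4$.

For $\Omega=\Omega_j$, let $W=(\N\times\Omega)\cup\{\infty\}$ be the
one-point compactification, where $\N=\{1,2,\dots\}$. We call $n$ the
\emph{level} of $(n,\omega)$. Put $(n,\omega)^+=(n+1,\omega)$ and
$\infty^+=\infty$. Let $\Sigma=\{\mathsf s,\mathsf d\}\sqcup\Omega$.
Consider the graph with vertex space $W$, edge space $E=\Sigma\times W$,
and
\[
\ter(a,w)=w,\qquad\ini(\mathsf s,w)=w,\qquad\ini(\mathsf d,w)=w^+,
\qquad\ini(\omega,w)=(1,\omega).
\]
We call $a$ the \emph{label} of the edge $(a,w)$. The group $\Delta$ acts
on this graph, fixing $\mathsf s$, $\mathsf d$ and $\infty$. Let
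$E^\infty$ be the space of paths $(e_n)$ with $\ter(e_n)=\ini(e_{n+1})$.
Let $\tilde\sigma$ be the shift on $\tilde X=\Delta^\N\times E^\infty$.
It is a surjective local homeomorphism. It commutes with the diagonal
action of $\Delta$, which is by left multiplication on $\Delta^\N$ and
hence free. We let $\sigma=\sigma_j$ be the induced map on the Cantor set
$X=\tilde X/\Delta$.

\begin{lemma}
Both systems are minimal and topologically free. They are not
continuously orbit equivalent.
\end{lemma}

\begin{proof}
An eventually periodic point has its $\Delta^\N$-coordinate in a
countable set. This gives topological freeness. Every nonempty open set
of paths of a given length contains a path ending at some $(n,\omega)$.
From there, $n-1$ edges labelled $\mathsf d$ and one labelled $\omega$
lead to any vertex. This gives minimality.

By the proof of (v) $\Longrightarrow$ (ii) in Theorem \ref{thm:main}, it
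remains to show that the two groupoids are not isomorphic. Consider the
following property of $G_\sigma$.
\begin{quote}
(P) There is a non-unit isotropy arrow $\gamma$ that is not isolated in
the isotropy, and such that $\gamma^4$ is a limit of generators of
isotropy groups.
\end{quote}
After inverting $\gamma$ and conjugating by a bisection, we may assume
that $\gamma=(x,p,x)$ with $p>0$ and $\sigma^px=x$. Then (P) says that
$x$ is a limit of other fixed points of $\sigma^p$, and also a limit of
points of least period $4p$.

Let $x$ have least period $d$, and write $p=dl$. Take a lift $\tilde x$,
so that $\tilde\sigma^d\tilde x=g\tilde x$ for some $g\in\Delta$. Fix
$q\ge1$, and let $y\ne x$ be a fixed point of $\sigma^{dq}$ sufficiently
close to $x$. Its lift $\tilde y$ near $\tilde x$ satisfies
$\tilde\sigma^{dq}\tilde y=g^q\tilde y$. So $\tilde y$ is determined by
its first $dq$ coordinates, and it has the same $\Delta^\N$-coordinate
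and the same labels as $\tilde x$.

Edges that do not end at $\infty$ are isolated, so the path of $\tilde x$
must visit $\infty$. No edge leads from $\infty$ to another vertex. By
periodicity, all vertices of $\tilde x$ are $\infty$, and all its labels
are $\mathsf s$ or $\mathsf d$. Since $\tilde y\ne\tilde x$, the vertices
of $\tilde y$ have finite level. The level is periodic along the path and
drops at each $\mathsf d$. So every label is $\mathsf s$, and $\tilde y$
stays at one vertex $(n,\omega)$ with $g^q\omega=\omega$.

Conversely, suppose that every edge of $\tilde x$ is
$(\mathsf s,\infty)$. Replacing $\infty$ by $(n,\omega)$ gives a point of
$X$ of least period $d\,|\langle g\rangle\omega|$. These points converge
to $x$ as $n\to\infty$.

So (P) requires that $g^l$ have a fixed point in $\Omega$, and that $g$
have an orbit of length $4l$. This forces $l=1$, and $g$ has order $4$.
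No element of order $4$ fixes a point of $\Omega_1$, so $G_{\sigma_1}$
fails (P). The element $g=\alpha\kappa$ fixes $\Delta/H_2$ pointwise and
permutes $\Delta/H$ cyclically. The point with
$\Delta^\N$-coordinate $(1,g,g^2,\dots)$ and all edges
$(\mathsf s,\infty)$ therefore shows that $G_{\sigma_2}$ has (P).
\end{proof}

Next we describe $L_\sigma$ by intertwiners, in the manner of \cite{DR}.
Let $V,B,Q,R,P$ be the spaces of locally constant complex functions on
$\Delta,\Omega,\Sigma,W,E$, respectively. Thus $R$ is the algebra of
sequences $f=(f_1,f_2,\dots)$ in $B$ that are eventually a fixed scalar.
We have $Q=\C^2\oplus B$ and $P=Q\otimes R=R\oplus R\oplus(B\otimes R)$.
The maps $\ini,\ter$ make $P$ an $R$-bimodule. The right action is the
obvious one, and the left action is
\begin{equation}\label{eq:left}
f\cdot(g,\ g',\ b\otimes g'')=(fg,\ (f_2,f_3,\dots)g',\ f_1b\otimes g'').
\end{equation}
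A finite path in $E$ is determined by its labels and its last vertex. So
the locally constant functions on the words of length $n$ of $\tilde X$
form the right $R$-module
\[
M_n=V^{\otimes n}\otimes Q^{\otimes n}\otimes R .
\]
We list the factors $V$ in reverse order, so that
$M_{n+1}=V\otimes M_n\otimes_RP$.

\begin{lemma}\label{lem:intertwiners}
The part of degree $j$ of $L_\sigma$ is the direct limit of the spaces
$\Hom_{R,\Delta}(M_n,M_{n+j})$ of $\Delta$-equivariant $R$-linear maps,
under $T\mapsto1_V\otimes T\otimes_R1_P$. The product is composition, and
the involution is the conjugate transpose.
\end{lemma}

\begin{proof}
An $R$-linear map $M_n\to M_m$ is given by a locally constant kernel
$T(\mu,\nu)$ on pairs of words of lengths $m,n$ with the same last
vertex. Associate with it the function
$(\mu z,m-n,\nu z)\mapsto T(\mu,\nu)$ on $G_{\tilde\sigma}^{m,n}$. This
assignment is injective and equivariant. It respects products and
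adjoints, and it assigns the same function to $T$ and to
$1\otimes T\otimes1$. By compactness, every homogeneous element of
$L_{\tilde\sigma}$ arises for large $n$.

Since $\Delta$ acts freely, $G_\sigma=G_{\tilde\sigma}/\Delta$, and the
quotient map is bijective on each range fibre. So $L_\sigma$ is the fixed
point algebra of $L_{\tilde\sigma}$. Now take invariants.
\end{proof}

Let $M$ be a complex $\Delta$-module. A vector $\xi$ has \emph{weight}
$(a,b)\in(\Z/2)^2$ if $\alpha\xi=(-1)^a\xi$ and $\beta\xi=(-1)^b\xi$. The
element $\kappa$ interchanges the weights $(a,b)$ and $(b,a)$. Let
$M^\sharp$ be the same space, with $\kappa$ multiplied by $(-1)^{ab}$ on
vectors of weight $(a,b)$. This is again a $\Delta$-module, and
$\Hom_\Delta(M^\sharp,M'^\sharp)=\Hom_\Delta(M,M')$. For vectors
$\xi,\xi'$ of weights $(a,b),(a',b')$ put
\[
J(\xi\otimes\xi')=(-1)^{ab'}\xi\otimes\xi'.
\]
Then $J:M^\sharp\otimes M'^\sharp\to(M\otimes M')^\sharp$ is equivariant,
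because
\[
ab'+(a+a')(b+b')\equiv ab+a'b'+ba'\pmod 2 .
\]
It is natural in $M,M'$, and it is associative since $(-1)^{ab'}$ is a
bicharacter. So $\sharp$ is a tensor autoequivalence. It takes algebras
and their modules to algebras and modules, with all products composed
with $J$. We use the subscript $j$ for objects built from $\Omega_j$.

\begin{lemma}\label{lem:twist}
There are unitary isomorphisms $\iota_V:V^\sharp\to V$ of
$\Delta$-modules and $\iota_B:B_1^\sharp\to B_2$ of $\Delta$-algebras.
\end{lemma}

\begin{proof}
The functor $\sharp$ interchanges the two characters of weight $(1,1)$.
It fixes the other irreducible representations. So it fixes the regular
representation.

The functions on $\Delta/H$ split into two ideals, corresponding to the
two orbits of $\langle\alpha,\beta\rangle$. All weights in one ideal have
$a=0$, and all weights in the other have $b=0$. Hence $\sharp$ changes
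neither the action nor the product on this summand.

The functions on $\Delta/H_j$ are spanned by $1$ and a function $u_j$
with values $\pm1$. Both $u_1$ and $u_2$ have weight $(1,1)$, and
$\kappa u_1=u_1$, $\kappa u_2=-u_2$. After twisting, $\kappa u_1=-u_1$
and $u_1$ has square $-1$. So $1\mapsto1$, $u_1\mapsto iu_2$ is the
required isomorphism on this summand.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:example}]
The map $\iota_B$ induces an algebra isomorphism
$\iota_R:R_1^\sharp\to R_2$ and an isomorphism
$\iota_Q:Q_1^\sharp\to Q_2$. Put
$\iota_P=(\iota_Q\otimes\iota_R)J^{-1}$. The actions of $R$ on $P$ are
built from the products of $R$ and $B$ and from two equivariant
homomorphisms, $f\mapsto f_1$ and $f\mapsto(f_2,f_3,\dots)$; see
\eqref{eq:left}. Therefore $\iota_P:P_1^\sharp\to P_2$ is an isomorphism
of bimodules over $\iota_R$. Using the iterated map $J$, define
\[
\iota_n=(\iota_V^{\otimes n}\otimes\iota_Q^{\otimes n}\otimes\iota_R)J^{-1}
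:M_{1,n}^\sharp\longrightarrow M_{2,n}.
\]
This is an equivariant isomorphism of right modules over $\iota_R$. Hence
$T\mapsto\iota_mT\iota_n^{-1}$ is a bijection
\[
\Hom_{R_1,\Delta}(M_{1,n},M_{1,m})\longrightarrow
\Hom_{R_2,\Delta}(M_{2,n},M_{2,m}),
\]
and these bijections preserve composition.

Let $\pi_j:V\otimes M_{j,n}\otimes P_j\to M_{j,n+1}$ be the quotient map.
It is the identity tensored with the left action \eqref{eq:left}. So
\[
\iota_{n+1}\pi_1J=\pi_2(\iota_V\otimes\iota_n\otimes\iota_P).
\]
By naturality, $J$ commutes with $1\otimes T\otimes1$ for every
equivariant $T$. The bijections therefore commute with the connecting
maps of Lemma \ref{lem:intertwiners}. They define a graded algebra
isomorphism $L_{\sigma_1}\to L_{\sigma_2}$.

Finally, give the finite sets their counting measures, and give each
point of level $n$ in $W$ the mass $2^{-n}$. For the resulting inner
products on the $M_n$, the conjugate transpose of a kernel is its
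adjoint. All the $\iota_n$ are unitary. So the isomorphism preserves the
involution.
\end{proof}

\section{Relations among the invariants}\label{sec:last}

We summarize the situation for totally disconnected systems, with
$\Bbbk=\C$ and all isomorphisms preserving the involution. Each entry
below stands for the equivalence relation that it defines. The bottom row
is understood up to a flip.
\[
\begin{array}{ccccc}
(\cO,\cF,\cD)&\overset{(1)}{\Longrightarrow}&(L,L^0)&
\overset{(2)}{\Longrightarrow}&(\cO,\cF)\\[2pt]
\Updownarrow&&\Updownarrow&&\Updownarrow\\[2pt]
\text{eventual conjugacy}&&L\text{ with its grading}&&
\cO\text{ with its gauge action}
\end{array}
\]
The vertical equivalences are Theorems \ref{thm:main} and
\ref{thm:regrade}. Implication (1) follows from condition (ii) of Theorem
\ref{thm:main}, and (2) is obtained by completion. The converse of (1)
holds for Markov shifts by Theorem \ref{thm:markov}. It fails in general
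by Theorem \ref{thm:example}. Concerning (2), recall that non-conjugate
mixing Markov shifts can have stably gauge equivariantly isomorphic
Cuntz--Krieger algebras \cite{BK,KR}, in contrast with Theorem
\ref{thm:BD}.

\medskip
\emph{The given isomorphism must be corrected.} Consider the vertex shift
of the irreducible matrix
\[
A=\begin{bmatrix}0&1&1\\1&0&0\\1&0&0\end{bmatrix},
\]
and let $U$ be the set of sequences beginning with $1$. It is a union of
tail classes, and $\sigma_A$ maps it bijectively onto its complement. Let
$g\in\Gamma_A$ be the involution that equals $\sigma_A$ on $U$.
Conjugation by $g$ preserves $\cD_A$, $\cF_A$ and $\Gamma_A^{\AF}$. But
it sends $(x,1,\sigma_Ax)$ to an arrow of degree $-1$ for $x\in U$, and
of degree $3$ otherwise. Moreover, $1_U$ commutes with $\cF_A$. The proof
in the arXiv version of \cite{Ma} uses that such cocycles are constant
and that the commutant of $\cF_A$ is trivial. It therefore requires $A$
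to be aperiodic. Theorem \ref{thm:main} shows that the statement of
Theorem \ref{thm:Ma} is nevertheless correct in the periodic case.

\medskip
\emph{The flip is needed.} A homeomorphism and its inverse always satisfy
condition (ii) of Theorem \ref{thm:main}, but they need not be conjugate.

\medskip
\emph{Surjectivity is needed.} Take a cycle $z_1,\dots,z_4$, and for each
$i\in\Z/4$ add $n_i-1$ points that are mapped to $z_{i+1}$. The tail
classes of this finite space $X$ have sizes $n_1,\dots,n_4$. Its groupoid
is isomorphic to $X\times X\times\Z$, with the kernel corresponding to
the tail relation times $\{0\}$. So the choices $(1,2,3,4)$ and
$(1,3,2,4)$ satisfy condition (ii). An eventual conjugacy would preserve
the cyclic order of the tail classes, and these two orders differ even up
to reversal.

\medskip
Two points remain unsettled. We have proved the equivalence of the group
theoretic conditions (vi) and (vii) with the others only under the
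hypotheses stated in Theorem \ref{thm:main}. Also, the twist in Lemma
\ref{lem:twist} uses $1/2$ and $\sqrt{-1}$, and we do not know whether
examples as in Theorem \ref{thm:example} exist over every field.

\end{document}
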